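# Fully Revealing Auctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buyers in an auction often know a state of the world that an outside observer would like to learn. How much of this knowledge can their bids reveal? Frick, Iijima, Ishii and Wu (2026) show that the first-price auction is the most informative standard auction among those whose bid distributions have monotone likelihood ratios. We remove this restriction and find that the most informative standard auctions reveal everything. There is one auction, with payments arbitrarily close to first-price payments, that has a unique symmetric equilibrium under every value distribution and in which any single bid, or the price alone, reveals the entire value distribution with probability one. It charges losers a small share of their bids and rounds payments at a threshold set by the highest rival bid. Full revelation is topologically generic in a class of continuous payment rules. It holds approximately under smooth payments, finite precision and approximate equilibrium.

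*Keywords:* auctions, statistical experiments, Blackwell order, full revelation.

## 1 Introduction

A seller holds an auction among buyers who know the market better than he does. Their values are drawn from a distribution that depends on a state, such as the quality of the good or the strength of demand. Afterward, the seller or a third party studies the bids in order to forecast prices or set the next reserve. Since all standard auctions raise the same revenue in this setting, it is natural to choose among them by the information they generate.

Frick, Iijima, Ishii and Wu (2026, henceforth FIIW) treat equilibrium bids as a statistical experiment about the state. They prove that the first-price auction is the most accurate, in the sense of Lehmann (1988), among standard auctions whose bid distributions satisfy the monotone likelihood-ratio property (MLRP). That condition restricts equilibrium behavior, and it leaves the underlying question open. How much can be learned from the bids in a standard auction, and which auction attains the limit?

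This paper shows that everything can be learned, from one bid. Our model (Section 2) is that of FIIW, without any ordering of the states. Buyers know the state and have conditionally independent private values. Each submits one number, the highest bid wins, and payments are increasing in bids.

Our main result (Theorem 1) identifies standard auctions that are *fully revealing*. Under every value distribution they have a unique symmetric equilibrium, and a single bid almost surely determines both the distribution and the bidder's value. Their rules do not depend on the distribution, the prior or the number of buyers. The winner's payment can be arbitrarily close to her bid, and each loser's payment an arbitrarily small share of hers. In one such auction the price alone reveals the state, even with two buyers.

The result rests on a channel that operates through *marginal* payments (Section 3). In equilibrium, bids are concentrated where the expected payment rises. Suppose payments are rounded, at a threshold that depends on the highest rival bid. Then the expected payment rises wherever this threshold is likely to fall, so the fine digits of a bid reproduce a random draw of a rival's bid. The fine digits of that draw reproduce another draw, and so on. A single bid thus contains an infinite sample. The sample is dependent and biased, and the main work is to recover the true distribution from it without regularity assumptions.

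Full revelation is topologically generic among the continuous payment rules we study (Theorem 2). It requires giving up both of the features to which FIIW attribute the advantage of the first-price auction: that only the winner pays, and that payments depend only on own bids (Proposition 1). Either feature rules out full revelation, while arbitrarily small departures from both suffice for it.

Section 4 turns to payoffs. A fully revealing auction Blackwell-dominates every mechanism. Exact revelation needs nonsmooth payments and exact observation, but approximate revelation needs neither, and it survives small errors by buyers (Theorem 3). Section 5 covers multiple units and interdependent values. We do not treat asymmetric equilibria, values that are correlated given the state, or substantial private information about the state.

### 1.1 Related Literature

The closest paper is FIIW, from which we take the model and the question. They note that the first-price auction need not Blackwell-dominate the third-price auction. They also show that, without the MLRP, no standard auction with a unique equilibrium is strictly more Lehmann-accurate than the first-price auction. Remark 2 reconciles this with our result. Awaya, Krishna and Osipov (2026) and Di Tillio, Ottaviani and Sørensen (2026) compare the information in the order statistics that different auctions disclose. In Wilson (1977), Milgrom (1979) and Pesendorfer and Swinkels (1997), prices reveal a common value as the number of buyers grows. We keep that number fixed and use buyers' knowledge of the state.

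Competitive prices are generically revealing when information has low dimension (Radner, 1979; Allen, 1981). In the higher-dimensional case, Jordan (1982) shows that a residual set of economies has equilibria arbitrarily close to fully revealing. Theorem 2 has a similar flavor, but genericity is over auction rules, revelation is exact, and the symmetric equilibrium is unique. The idea of packing many numbers into the digits of one is old, and the theory of message spaces excludes it by regularity assumptions (Mount and Reiter, 1974). Here incentives force the packing, although payments are monotone and the highest bid wins.

A designer who can use richer messages can elicit what agents commonly know (Maskin, 1999; Caillaud and Robert, 2005; Azar, Chen and Micali, 2012). Work that instead relies on ordinary bids or sampled values uses many observations (Guerre, Perrigne and Vuong, 2000; Chawla, Hartline and Nekipelov, 2014; Cole and Roughgarden, 2014). Our last step, from the bid distribution to the value distribution, is the familiar inversion of the equilibrium condition.

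We borrow several tools. Rounding at a random threshold is known as dithering (Roberts, 1962). Our continuous example uses the singular functions of Salem (1943), and Theorem 2 is in the spirit of Zamfirescu (1981). The ergodic argument follows the bounded-variation method of Lasota and Yorke (1973). The treatment of ties in limits follows the idea of Simon and Zame (1990).

## 2 Model

**Environment.** There are $n\ge2$ buyers with quasi-linear utility and one good. Let $\mathcal F$ be the set of cdfs on $(0,\infty)$ with finite mean. A state $\theta$ is drawn from a prior $q_0$ on a standard Borel space, and values $v_i$ are then drawn independently from $F_\theta\in\mathcal F$. The map $\theta\mapsto F_\theta$ is measurable and one-to-one. Buyer $i$ observes $\theta$ and $v_i$. A decision-maker (DM) observes only bids. The state may be the value distribution itself.

Call $F$ *regular* if it has a continuous positive density on a bounded interval, as FIIW assume. "Increasing" and "decreasing" are meant weakly.

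**Auctions.** In a *standard auction*, buyers submit bids $b_i\ge0$ and the highest bidder wins, with ties broken uniformly. The $\ell$th-highest bidder pays $\psi_\ell(b^{(1)},\dots,b^{(n)})\ge0$, where $\psi_\ell$ is increasing and vanishes when $b^{(\ell)}=0$.

Fix $\eta\in(0,1]$ and $0<\delta\le\eta^4/200$. A *pricing rule* is a function $\chi:\mathbb R_+^2\to\mathbb R_+$ that is increasing in both arguments, is right-continuous in the first, and satisfies

$$|\chi(b,y)-b|\le\delta\min\{1,b^2\}.\tag{1}$$

In particular, $(1-\delta)b\le\chi(b,y)\le(1+\delta)b$. A buyer who bids $b$ against a highest rival bid $y$ pays $\chi(b,y)$ if she wins and $\eta\chi(b,y)$ if she loses. This is a standard auction. It is close to the first-price auction when $\eta$ is small, and close to the all-pay auction when $\eta=1$.

An *equilibrium* is a symmetric Bayes–Nash equilibrium, possibly mixed, which we identify with the joint law of a buyer's value and bid. We write $G$ for the cdf of one bid and $H=G^{n-1}$ for the cdf of the highest rival bid.

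**Experiments and full revelation.** An auction is *fully revealing* if it has a unique equilibrium under every $F\in\mathcal F$, and there is a Borel map $R$, independent of $F$, such that in this equilibrium

$$R(b_i)=(F,v_i)\quad\text{almost surely.}$$

The condition holds for all buyers at once, so it does not matter which bid the DM sees.

**Remark 1 (Uniqueness).** As FIIW point out, a seller could ask buyers for payoff-irrelevant reports of $\theta$. Truthful reporting would then be one of many equilibria. Our definition excludes revelation through equilibrium selection.

## 3 Analysis

### 3.1 Equilibrium and Marginal Payments

For each $y$, let $\mu_y$ be the measure on $(0,\infty)$ with $\mu_y((0,b])=\chi(b,y)$. This *marginal payment measure* records where a buyer's payment rises as she increases her bid against $y$. A pricing rule is *separating* if there is a Borel map $D:\mathbb R_+\to\mathbb R_+$ such that, for every $y$,

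$$D(b)=y\quad\text{for }\mu_y\text{-almost every }b.$$

In words, the place at which a marginal payment is charged identifies the rival bid.

Given $F$, let $\Phi=F^{n-1}$ and define

$$Q(h)=\inf\{v:\Phi(v)>h\},\qquad P(h)=\int_0^hQ(s)\,ds.$$

The function $P$ is continuous, convex and strictly increasing on $[0,1]$. Let $\omega(b,y)=1$ if $b>y$, and $\omega(b,y)=\eta$ otherwise. When $H$ is continuous, the expected payment from bidding $b$ is

$$M_H(b)=\int\omega(b,y)\chi(b,y)\,H(dy).$$

**Lemma 1.** *Let $\chi$ be continuous or separating. Every $F\in\mathcal F$ has a unique equilibrium. In it, $v=Q(H(b))$ almost surely, and $H$ is the only continuous cdf satisfying*

$$P(H(b))=\min\{M_H(b),P(1)\}\quad\text{for all }b\ge0.\tag{2}$$

*Below the highest equilibrium bid $\bar b$, we have the identity of measures*

$$\big[Q(H(b))-(1-\eta)\chi(b,b)\big]\,H(db)=\int\omega(b,y)\,\mu_y(db)\,H(dy).\tag{3}$$

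*If $\chi$ is strictly increasing in $b$ and $F$ is regular, the equilibrium is a continuous, strictly increasing bidding function.*

Equation (2) is revenue equivalence. The allocation is efficient, and expected revenue is the same as in the first-price auction. Equation (3) is the first-order condition. It says that the bid distribution is a reweighted mixture of the marginal payment measures, with the bid distribution itself determining the mixture.

### 3.2 A Decimal Example

A coarse example, which does not satisfy (1), shows the idea. Two buyers submit bids in $[0,10)$. A buyer who bids $b$ against $y$ pays $\lfloor b+y/10\rfloor$, whether or not she wins. Values are 4 or 8, and the probability of 8 is $1/2$ in the low state and $3/4$ in the high state.

Label the intervals $[k,k+1]$, $k=0,1,\dots$, with values $v_k$. The labels are $(4,4,8,8,8,8)$ in the low state and $(4,8,8,8,8,8,8)$ in the high state. A buyer picks uniformly among the intervals labeled with her value, so interval $k$ has probability $1/v_k$. She then bids $k+1-Y/10$, where $Y$ is an independent draw from the bid distribution.

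For $b\in[k,k+1]$, let $s(b)=\Pr(Y\ge10(k+1-b))$. The expected payment is $k+s(b)$ and the winning probability is $G(k)+s(b)/v_k$. Winning probability therefore has marginal price $v_k$ in interval $k$, and the strategy is an equilibrium.

Unwinding the recursion, the successive decimal digits of a bid are

$$K_0,\quad 9-K_1,\quad K_2,\quad 9-K_3,\quad\dots,$$

where the $K_j$ are independent and $\Pr(K_j=k)=1/v_k$. In the ordinary all-pay auction, the leading digit has the same law and the remaining digits are noise. After rounding, every digit is a fresh observation. The DM's error probability falls exponentially in the number of digits he reads.

### 3.3 Main Result

**Theorem 1.** *Every separating pricing rule yields a fully revealing auction.*

Here are two separating rules. Let

$$\lambda(b)=\frac4\delta\Big(b-\frac1b\Big),\qquad\tau(y)=\frac y{1+y},$$

and write $\{x\}$ for the fractional part of $x$. The map $\lambda:(0,\infty)\to\mathbb R$ is an increasing bijection, and the bids at which it is an integer form a fine grid.

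The *rounding rule* is given, for $b>0$, by

$$\lambda(\chi(b,y))=\lfloor\lambda(b)+\tau(y)\rfloor+\tau(y).$$

The payment rises only at bids where $\lambda(b)+\tau(y)$ is an integer. Hence $D(b)=\tau^{-1}(\{-\lambda(b)\})$ recovers $y$.

For the second rule, let $L_w$ be the cdf of a number in $[0,1]$ whose binary digits are independent and equal zero with probability $w\in(0,1)$. The function $L_w(s)$ is jointly continuous, increasing in $w$ and strictly increasing in $s$. With $w(y)=(1+\tau(y))/3$, the *continuous rule* is

$$\lambda(\chi(b,y))=\lfloor\lambda(b)\rfloor+L_{w(y)}(\{\lambda(b)\}).$$

By the law of large numbers, the frequency of zeros in $\{\lambda(b)\}$ equals $w(y)$ for $\mu_y$-almost every $b$. So this rule is also separating.

Both rules are increasing and satisfy (1). Indeed, $|\lambda(b')-\lambda(b)|\le2$ implies $|b'-b|\le\frac\delta2\min\{1,bb'\}$, and for $b\le1$ this gives $b'\le2b$.

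**Corollary 1.** *For every $\varepsilon>0$, there is a fully revealing standard auction in which the winner pays within $\varepsilon$ of her bid and each loser pays at most $\varepsilon$ times her bid. It can be chosen to have either of the following properties.*

1. *The winner's payment alone reveals $F$.*
2. *The payment functions are continuous, and under every regular $F$ the equilibrium is a continuous, strictly increasing bidding function.*

For part 1, use the rounding rule with small $\eta$. The fractional part of $\lambda(\text{price})$ is $\tau(b^{(2)})$, so the price reveals a bid. For part 2, use the continuous rule and Lemma 1. That auction meets all of FIIW's requirements on payments and equilibria, other than the MLRP of bids.

**Illustration of Theorem 1.** From one bid $b$, the DM computes $b,Db,D^2b,\dots$. By (3), each term is a draw from a reweighted version of $H$. Unlike in the example, the weights depend on the unknown $F$ and on neighboring terms.

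The proof (Appendices A.2 and A.3) first shows that the sequence is ergodic. The estimate behind this uses only the monotonicity of $Q$, so one bound on $\delta$ works for all $F$.

It then removes the bias. A very small bid almost always loses, and by (1) its payment is almost independent of the rival bid. The terms that *follow* very small terms are therefore almost fair draws from $H$. This gives an explicit formula:

$$H(z)=\lim_{j\to\infty}\ \lim_{N\to\infty}\frac{\#\{k<N:\ D^kb\le1/j,\ D^{k+1}b\le z\}}{\#\{k<N:\ D^kb\le1/j\}}.\tag{4}$$

Finally, $H$ determines $P$ through (2), and $P$ determines $F$.

**Remark 2 (Lehmann accuracy).** Lehmann's order compares the performance of cutoff rules. Under the MLRP, these rules are optimal in monotone decision problems. In our auctions the information lies in the digits of a bid, and cutoff rules miss it. An auction can therefore Blackwell-dominate the first-price auction without being more Lehmann-accurate.

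### 3.4 Which Auctions Are Fully Revealing?

Let $X$ be the set of continuous pricing rules, with the topology of locally uniform convergence. This space is completely metrizable.

**Theorem 2.** *The rules that are separating and strictly increasing in $b$ contain a dense $G_\delta$ subset of $X$. Thus a generic rule in $X$ yields a fully revealing auction.*

Our auctions depart from the first-price auction in two ways. Both departures are needed, even if the DM sees every bid.

**Proposition 1.** *Suppose a standard auction has a unique continuous, strictly increasing equilibrium under every regular distribution. Suppose also that only the winner pays, or that each $\psi_\ell$ depends only on $b^{(\ell)}$. Then there are two regular distributions under which the laws of the bid profile are not mutually singular.*

Some lack of smoothness is needed as well. If every $\mu_y$ is absolutely continuous, then (3) makes every bid distribution absolutely continuous. Only countably many such distributions can be mutually singular.

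## 4 Payoff Implications

Suppose the DM chooses an action $a$ from a finite set and receives a bounded measurable payoff $\pi(a,\theta)$. Let $U^*=\mathbb E[\max_a\pi(a,\theta)]$ be his full-information payoff.

**Corollary 2.** *In a fully revealing auction, one bid gives the DM the payoff $U^*$ in every decision problem. The bid profile Blackwell-dominates the messages of every mechanism, in every equilibrium of that mechanism.*

The first claim holds because a one-to-one Borel map between standard Borel spaces has a Borel inverse on its range. The second holds because the bids reveal $(\theta,v_1,\dots,v_n)$, from which any mechanism's messages can be simulated.

For example, consider a seller who faces new short-lived buyers in each period, under a fixed unknown distribution. One fully revealing auction earns him the revenue of a first-price auction without a reserve. From the second period on, he can run the auction that is optimal for the true distribution.

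These conclusions are not confined to exact observation and exact play. An *$\varepsilon$-equilibrium* is a symmetric profile from which no buyer can gain more than $\varepsilon$ in expectation.

**Theorem 3.** *Fix a prior, a decision problem, a separating rule $\chi\in X$ and $\varepsilon>0$. There are an integer $N$, a decision rule that uses one bid truncated to $N$ decimal places, a neighborhood $O$ of $\chi$ in $X$, and $\varepsilon'>0$ with the following property. The DM's payoff is at least $U^*-\varepsilon$ whenever the pricing rule is in $O$ and buyers play an $\varepsilon'$-equilibrium in each state. The set $O$ contains rules that are strictly increasing in $b$ and infinitely differentiable for $b>0$.*

Hence, in every decision problem, the supremum of the DM's payoff over smooth standard auctions with a unique equilibrium is $U^*$. By Theorem 2, an open and dense set of rules in $X$ comes within $\varepsilon$ of it.

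**Remark 3 (Private noise).** Theorem 3 also relaxes common knowledge of the state. Let there be finitely many states, each with positive probability, and let values be at most $\bar v$. Suppose each buyer sees only her value and a private signal. These pairs are i.i.d. given $\theta$, and the signal differs from $\theta$ with probability at most $\zeta$.

Bids above $\bar v/(1-\delta)$ are strictly dominated, and other bids give payoffs in $[-2\bar v,2\bar v]$. Deviating after signal $\theta$ and deviating in state $\theta$ therefore give expected payoffs within $4\bar v\zeta$ of each other. So any symmetric equilibrium induces a $4\bar v\zeta/q_0(\theta)$-equilibrium in state $\theta$, and Theorem 3 applies for small $\zeta$.

## 5 Extensions

### 5.1 Multiple Units

Suppose $m<n$ units are sold to buyers with unit demand. The $m$ highest bidders win, and $y$ now denotes the $m$th-highest rival bid. For small $\eta$, the auction is close to the discriminatory auction.

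**Proposition 2.** *Theorem 1 holds with $m$ units.*

### 5.2 Interdependent Values

As in FIIW (Section 5.1), let signals $v_i$ be i.i.d. from a regular $F_\theta$, and let buyer $i$'s value be $u(v_i,v_{-i})\ge0$. Here $u$ is continuous, strictly increasing in $v_i$, and increasing and symmetric in $v_{-i}$. A buyer's *pivotal value* is her expected value given that her signal ties with the highest rival signal.

**Proposition 3.** *Under a separating rule, each state has a unique strictly increasing symmetric equilibrium. One bid reveals the distribution of pivotal values. If $(F_\theta)$ satisfies the MLRP, one bid reveals $\theta$.*

## A Appendix: Proofs

We repeatedly use the inequality

$$(1-\eta)\frac{1+\delta}{1-\delta}\le1-\frac\eta2.\tag{5}$$

### A.1 Proof of Lemma 1

**Step 1: Every equilibrium satisfies (2).** A bid $b>v/(1-\delta)$ gives a negative payoff whether it wins or loses, while bidding zero is free. So $(1-\delta)b\le v$ almost surely, and (5) gives $v>(1-\eta)\chi(b,b)$.

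If $G$ had an atom at $b$, a buyer bidding $b$ would lose a tie with positive probability. A vanishing increase in her bid turns these losses into wins, each worth $v-(1-\eta)\chi(b,b)>0$. By right-continuity, it has no other effect in the limit. Hence $G$ is atomless.

If $b<b'$ are optimal for $v$ and $v'$ respectively, then

$$v\,[H(b')-H(b)]\le M_H(b')-M_H(b)\le v'[H(b')-H(b)].\tag{6}$$

Thus values and bids are comonotone, and $v=Q(H(b))$ almost surely.

Let $E$ be the set of bids $b$ with $H(b)<1$ that are optimal for $Q(H(b))$. It has probability one, so $H(E)$ is dense in $[0,1]$. Summing (6) along partitions in $E$ with vanishing $H$-increments shows that $M_H-P\circ H$ is constant on $E$. On $E$ we also have $0\le M_H\le(Q\circ H)\,H$. Letting $H(b)\to0$ shows that the constant is zero.

Now use the monotonicity of $M_H$ and the density of $H(E)$. Approximation from below gives $M_H\ge P\circ H$ everywhere. Approximation from above gives equality wherever $H<1$. This is (2).

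**Step 2: Equation (2) has exactly one continuous solution.** Put $h_b=\Phi((1-\delta)b)$. Let $\mathcal H$ be the set of continuous cdfs with $H(0)=0$ and $H(b)\ge h_b$ for all $b$. It is complete in the supremum norm and contains $b\mapsto\int_1^2\Phi(sb)\,ds$.

Every continuous solution lies in $\mathcal H$. First, $H(0)=0$ because $M_H(0)=0$. If $b>0$, then $M_H(b)\ge\eta(1-\delta)b$, so $H(b)>0$. If also $H(b)<1$, then

$$Q(H(b))H(b)\ge P(H(b))=M_H(b)\ge(1-\delta)bH(b),$$

and therefore

$$Q(H(b))\ge(1-\delta)b.\tag{7}$$

Applying (7) at bids $b'\downarrow b$ gives $H(b)\ge h_b$.

For $H\in\mathcal H$, let $TH=P^{-1}(\min\{M_H,P(1)\})$. The function $M_H$ is increasing and unbounded, with $M_H(0)=0$. It is continuous, because for each $b$ the payment $\omega(\cdot,y)\chi(\cdot,y)$ jumps at $b$ for at most two values of $y$. Since $Q\le(1-\delta)b$ on $[0,h_b)$, we have $M_H(b)\ge(1-\delta)b\,h_b\ge P(h_b)$. Thus $TH\in\mathcal H$.

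The function $y\mapsto\omega(b,y)\chi(b,y)$ rises by at most $2\delta b$ in total. It has at most one downward jump, of size at most $(1-\eta)(1+\delta)b$. Integration by parts gives

$$|M_H(b)-M_{H'}(b)|\le(1-\eta+3\delta)\,b\,\|H-H'\|_\infty.$$

On $[h_b,1]$ the slope of $P$ is at least $(1-\delta)b$. So $T$ is a contraction with modulus $(1-\eta+3\delta)/(1-\delta)<1$, and it has a unique fixed point. Iterating $T$ also shows that the fixed point is measurable in $F$.

**Step 3: The solution is an equilibrium.** Let a buyer of quantile $x$ bid $G^{-1}(x)$, randomizing over quantiles at atoms of $F$. With $h=x^{n-1}$, her value is almost surely $Q(h)$. By (2) and convexity, any bid $b'$ gives her at most

$$Q(h)H(b')-P(H(b'))\le Q(h)h-P(h).$$

Her prescribed bid attains this bound.

If $\chi$ is strictly increasing in $b$, so is $M_H$. Then $G$ is strictly increasing on $[0,\bar b]$, and $G^{-1}\circ F$ is continuous and strictly increasing for regular $F$.

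**Step 4: Identity (3).** For all $a$ and $y$,

$$\omega(a,y)\chi(a,y)=(1-\eta)\chi(y,y)\mathbf 1\{y<a\}+\int_{(0,a]}\omega(b,y)\,\mu_y(db).$$

Integrate against $H(dy)$, and use $M_H(a)=P(H(a))=\int_0^aQ(H(b))\,H(db)$ for $a\le\bar b$. ∎

### A.2 Ergodicity of the Decoded Sequence

Fix a separating rule, a distribution $F$ and the equilibrium $H$. Define right-continuous functions on $(0,\infty)$ by

$$p(b)=\frac{\mathbf 1\{b<\bar b\}}{Q(H(b))},\qquad c(b)=(1-\eta)\lim_{a\downarrow b}\chi(a,a),\qquad\rho=\frac p{1-cp},$$

where $p=0$ on $[\bar b,\infty)$. Then $p$ is decreasing and $c$ is increasing. By (1), (5) and (7),

$$bp(b)\le\frac1{1-\delta},\qquad c(b)\le(1+\delta)b,\qquad cp\le1-\frac\eta2,\qquad p\le\rho\le\frac{2p}\eta.\tag{8}$$

Since $H$ is atomless, (3) becomes

$$H(db)=\rho(b)\int\omega(b,y)\,\mu_y(db)\,H(dy).\tag{9}$$

Define

$$\mathcal Lg(y)=\int g(b)\rho(b)\omega(b,y)\,\mu_y(db).$$

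By (9) and separation, for $g\in L^1(H)$ and bounded Borel $f$,

$$\int g\cdot(f\circ D)\,dH=\int f\cdot\mathcal Lg\,dH.\tag{10}$$

Thus $\mathcal L$ is a positive operator on $L^1(H)$ that preserves integrals and does not increase norms.

Let $I=\int_0^\infty p(b)\,db$. The sets $\{p>s\}$ are intervals with left endpoint zero. The layer-cake formula and (1) therefore give $\int p\,d\mu_y\ge(1-\delta)I$ for all $y$. The total mass in (9) is one, so

$$I\le\frac1{\eta(1-\delta)}.\tag{11}$$

Below, a *density* is a function $g\ge0$ with $\int g\,dH=1$, and $V(g)$ denotes total variation on $(0,\infty)$. We replace functions of bounded variation by their right-continuous versions. This changes them on an $H$-null set, and neither raises their variation nor lowers their infimum.

**Lemma A.1.** *Every density $g$ of bounded variation satisfies*

$$V(\mathcal Lg)\le\frac1\eta+0.3\,\eta\,(1+V(g)),\qquad\inf\mathcal Lg\ge\eta\,\big[1-0.12\,\eta\,(1+V(g))\big].$$

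*Proof.* Let $r=g\rho$. This function has locally bounded variation and vanishes from $\bar b$ on. Let $\kappa=-dr$, so that $r(b)=\kappa((b,\infty))$, and put $S=\int a\,|\kappa|(da)$.

We first bound $S$. For $a<a'$, the definition of $\rho$ and (8) give

$$|\rho(a)-\rho(a')|\le\frac4{\eta^2}\Big[p(a)-p(a')+p(a)p(a')\big(c(a')-c(a)\big)\Big].$$

Hence $|d\rho|\le4\eta^{-2}\,[\,|dp|+p(a-)p(a)\,dc\,]$ as measures. We have $ap(a-)\le1/(1-\delta)$. The layer-cake formula gives $\int a\,|dp|=I$ and $\int p\,dc\le(1+\delta)I$. With (11),

$$\int a\,|d\rho|\le\frac4{\eta^2}\cdot\frac{2I}{1-\delta}\le\frac9{\eta^3}.$$

Also $a\rho(a)\le3/\eta$ and $\sup g\le1+V(g)$. The product rule yields $S\le12\eta^{-3}(1+V(g))$. Since $\delta\le\eta^4/200$,

$$\delta S\le0.06\,\eta\,(1+V(g)).\tag{12}$$

Next write $\mathcal Lg=\eta K_1+(1-\eta)K_2$, where $K_1(y)=\int r\,d\mu_y$ and $K_2(y)=\int_{(y,\infty)}r\,d\mu_y$. Put $U=\int r\,db=\int a\,\kappa(da)$. By Fubini's theorem,

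$$K_1(y)=\int\chi(a-,y)\,\kappa(da).$$

The integrand is increasing in $y$ and within $\delta a$ of $a$. So $|K_1-U|\le\delta S$ and $V(K_1)\le2\delta S$.

With $z(y)=\chi(y,y)$, we have $\mu_y((y,a))=(\chi(a-,y)-z(y))^+$. Therefore

$$K_2(y)=\int_{z(y)}^\infty r\,db+\int\Big[\max\{\chi(a-,y),z(y)\}-\max\{a,z(y)\}\Big]\kappa(da).$$

The first term is monotone in $y$, with variation at most $U$. The bracket is unchanged if $z(y)$ is clipped to $[(1-\delta)a,(1+\delta)a]$. After clipping, each maximum is increasing in $y$ and takes values in that interval. So the bracket has variation at most $4\delta a$, and $V(\mathcal Lg)\le U+4\delta S$.

Finally, $\eta K_1\le\mathcal Lg\le K_1$ and $\int\mathcal Lg\,dH=1$. Hence $1-\delta S\le U\le1/\eta+\delta S$. It follows that

$$V(\mathcal Lg)\le\frac1\eta+5\delta S,\qquad\mathcal Lg\ge\eta(1-2\delta S).$$

Now apply (12). ∎

**Lemma A.2.** *There is a density $\phi\ge\eta/2$ of bounded variation such that $\nu=\phi H$ is invariant and ergodic under $D$.*

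*Proof.* The map $V\mapsto1/\eta+0.3\eta(1+V)$ is an increasing contraction whose fixed point is below $2/\eta$. By Lemma A.1, every density $g$ of bounded variation therefore satisfies

$$V(\mathcal L^kg)\le2/\eta\quad\text{and}\quad\mathcal L^kg\ge\eta/2\tag{13}$$

for all large $k$. For $g=1$, this holds for all $k$.

By Helly's theorem, a subsequence of the averages $N^{-1}\sum_{k<N}\mathcal L^k1$ converges pointwise and boundedly. Its limit $\phi$ is a density of bounded variation with $\phi\ge\eta/2$ and $\mathcal L\phi=\phi$. By (10), $\nu$ is invariant.

Suppose $A=D^{-1}A$ and $\nu(A)>0$. By (10), the density $g=\phi\mathbf 1_A/\nu(A)$ satisfies $\mathcal Lg=g$. For any density $g'$ of bounded variation and large $k$, (13) gives

$$\frac\eta2\,H(A^c)\le\|\mathcal L^kg'-g\|_1\le\|g'-g\|_1.$$

Such densities approximate $g$ in $L^1(H)$, so $H(A^c)=0$. ∎

### A.3 Proof of Theorem 1

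Lemma 1 gives existence and uniqueness. The measures $G$, $H$ and $\nu$ have the same null sets.

For $t>0$, let $\ell_t=\mathcal L(\phi\mathbf 1_{(0,t]})$. Apply Birkhoff's ergodic theorem and (10). For $G$-almost every $b$, all integers $j\ge1$ and all rational $z>0$, the inner limit in (4) equals

$$\frac{\int_0^z\ell_t\,dH}{\int_0^\infty\ell_t\,dH},\qquad t=1/j.\tag{14}$$

The denominator is positive because $H(t)>0$.

Let $J(t)=\int_0^tp\,db$. It is positive, and tends to zero as $t\to0$ by (11). For $b\le t$,

$$c(b)p(b)\le(1+\delta)\,bp(b)\le(1+\delta)J(t).$$

Moreover, $\phi(0+)$ exists and is positive. Hence $\phi\rho=(1+o(1))\,\phi(0+)\,p$ uniformly on $(0,t]$.

By (1), $|\chi(a,y)-a|\le\delta ta$ for $a\le t$. The layer-cake formula then gives

$$\int_{(0,t]}p\,d\mu_y=(1+o(1))\,J(t)\quad\text{uniformly in }y.$$

For $b\le t\le y$, we have $\omega(b,y)=\eta$. Consequently,

$$\frac{\ell_t(y)}{\eta\,\phi(0+)J(t)}$$

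tends to one for each $y>0$, and is at most $2/\eta$ for all $y$ once $t$ is small. By bounded convergence, (14) tends to $H(z)$. This proves (4) for all rational $z>0$, which determines $H$.

Given $H$, the DM computes $M_H$. By (2),

$$P(h)=M_H\big(\min\{a:H(a)\ge h\}\big)\quad\text{for }h\in[0,1].$$

The right derivative of $P$ is $Q$, which determines $\Phi$ and hence $F$. The bidder's value is $Q(H(b))$. These operations are Borel and use only $\chi$, $\eta$ and $n$. Assigning an arbitrary output where they fail defines $R$. ∎

### A.4 Proof of Theorem 2

For each integer $j\ge1$, let $O_j$ be the set of $\chi\in X$ for which some step function $d_j:(0,j]\to\mathbb R_+$, with finitely many steps, satisfies

$$\max_{y\in[0,j]}\int_{(0,j]}\min\{1,|d_j(b)-y|\}\,\mu_y(db)<2^{-j}.\tag{15}$$

For fixed $d_j$, the integral is a finite sum that is jointly continuous in $(\chi,y)$. So $O_j$ is open.

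To prove density, take $\chi\in X$ and a small $t>0$. Let $\chi'(b,y)=(1-t)\chi(b,y)+tb$, which satisfies (1) with $(1-t)\delta$ in place of $\delta$. Put $a=2^{-j-3}$ and divide $[a,j]$ into short intervals. On each interval $[l,r]$, let $s=(b-l)/(r-l)$ and define

$$\tilde\chi(b,y)=\big(1-L_{w(y)}(s)\big)\chi'(l,y)+L_{w(y)}(s)\,\chi'(r,y).$$

Set $\tilde\chi=\chi'$ elsewhere. This function is continuous and increasing in $b$. It is increasing in $y$, since both endpoint values and the weight on the larger one are increasing in $y$. It lies between $\chi'(l,y)$ and $\chi'(r,y)$. So it satisfies (1) for fine partitions, and converges locally uniformly to $\chi'$ as the mesh vanishes.

On each interval, let $\hat w$ be the share of zeros among the first $N$ binary digits of $s$, clipped to $[w(0),w(j)]$. Set $d_j=w^{-1}(\hat w)$ there, and $d_j=0$ on $(0,a]$. Under $\tilde\chi$, the normalized marginal payment measure on each interval makes these digits independent, and zero with probability $w(y)$. For $y\le j$, the mean of $|\hat w-w(y)|$ is thus at most $1/(2\sqrt N)$.

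Since $w^{-1}$ is Lipschitz on $[w(0),w(j)]$, the left side of (15) is at most $2a+O(N^{-1/2})$. Hence $\tilde\chi\in O_j$ for large $N$, and $O_j$ is dense.

Now take $\chi\in\bigcap_jO_j$. For each $y$, summing (15) over $j\ge y$ shows that $d_j(b)\to y$ for $\mu_y$-almost every $b$. Let $D=\lim_jd_j$ where a finite limit exists, and $D=0$ elsewhere. Then $D$ witnesses that $\chi$ is separating.

Finally, for each $j$ and rationals $0\le b<b'$, the condition $\min_{y\le j}[\chi(b',y)-\chi(b,y)]>0$ is open. It is dense because $\chi'$ satisfies it. Baire's theorem completes the proof. ∎

### A.5 Proof of Proposition 1

Suppose only the winner pays. Let $F$ and $F'$ be uniform on $[0,2]$ and $[0,1]$, and let $\beta$ be the equilibrium under $F$. Suppose rivals drawn from $F'$ use $\beta$. Any bid up to $\beta(1)$ then gives $2^{n-1}$ times its payoff under $F$. Higher bids are no better than $\beta(1)$, which already wins for sure. So the restriction of $\beta$ is the equilibrium under $F'$. The law of the bid profile under $F'$ is therefore its law under $F$, conditioned on an event of probability $2^{-n}$.

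Suppose instead that each $\psi_\ell$ depends only on $b^{(\ell)}$. Let $F$ be uniform on $[0,1]$, and let $F'\ne F$ be regular and agree with $F$ on $[0,1/2]$. Write their equilibria as functions $\beta$ and $\beta'$ of quantiles. By revenue equivalence, for $x\in(0,1/2)$ both $\beta(x)$ and $\beta'(x)$ solve

$$\sum_{\ell=1}^n\binom{n-1}{\ell-1}x^{n-\ell}(1-x)^{\ell-1}\psi_\ell(b)=\frac{n-1}n\,x^n.$$

If $\beta(x)<\beta'(x)$, monotonicity makes every $\psi_\ell$ constant on $[\beta(x),\beta'(x)]$. Evaluate the equation along $\beta$ at quantiles slightly above $x$. The left side is then a polynomial of degree at most $n-1$, a contradiction. The reverse inequality is excluded in the same way. So $\beta=\beta'$ on $(0,1/2)$, and the two laws of the bid profile share a component of mass $2^{-n}$. ∎

### A.6 Proof of Theorem 3

**Lemma A.3.** *Fix $F$. Let $\chi_j\to\chi$ in $X$ and $\varepsilon_j\to0$. The bid distributions of any $\varepsilon_j$-equilibria of $\chi_j$ converge weakly to the equilibrium bid distribution of $\chi$.*

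*Proof.* Consider the joint law of one buyer's value $v$, bid $b$, highest rival bid $y$ and winning indicator $W$. Her payoff is

$$\Pi_j=Wv-[\eta+(1-\eta)W]\,\chi_j(b,y).$$

Bidding zero is free, so $\eta(1-\delta)\mathbb E b\le\mathbb Ev+\varepsilon_j$, and the laws are tight.

Take any subsequential limit, with bid distribution $G$. In the limit, $y\sim G^{n-1}$ is independent of $(v,b)$. Also $W=1$ when $b>y$, $W=0$ when $b<y$, and $\mathbb EW=1/n$. Let $\Pi$ be the limiting payoff. Fatou's lemma, applied to $v-\Pi_j\ge0$, gives $\limsup_j\mathbb E\Pi_j\le\mathbb E\Pi$.

Let $\hat\Pi(v,a)$ be the expected payoff of bid $a$ against $G^{n-1}$ under $\chi$, if all ties are won. It is right-continuous in $a$. Consider deviations that use finitely many bids, none of them an atom of $G$. Their payoffs converge to the corresponding averages of $\hat\Pi$, and these approximate $\mathbb E\sup_a\hat\Pi(v,a)$. Hence

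$$\mathbb E\Pi\ge\mathbb E\sup_a\hat\Pi(v,a).\tag{16}$$

Condition on $(v,b)$. If $v<(1-\delta)b$, then $\Pi<0\le\hat\Pi(v,0)$. Otherwise, (5) shows that winning a tie is strictly better than losing it. The conditional payoff is then at most $\hat\Pi(v,b)$, with equality only if all ties are won.

So (16) forces $b$ to maximize $\hat\Pi(v,\cdot)$ and $W=\mathbf 1\{b\ge y\}$, almost surely. Then $\Pr(b\ge y)=1/n$, which is possible only if $G$ is atomless. The limit is therefore an equilibrium of $\chi$, and it is unique by Lemma 1. ∎

By Corollary 2, some Borel function of one bid attains $U^*$ under $\chi$. Approximating it in probability gives a decision rule that uses $N$ decimal places and earns more than $U^*-\varepsilon/2$. This rule has countably many discontinuities, and each state's equilibrium bid distribution is atomless.

If no suitable $O$ and $\varepsilon'$ existed, there would be $\chi_j\to\chi$ and $\varepsilon_j$-equilibria, with $\varepsilon_j\to0$, under which this rule earns less than $U^*-\varepsilon$. Lemma A.3, applied state by state, and dominated convergence rule this out.

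For the last claim, take $\chi'=(1-t)\chi+tb$ as in Appendix A.4 and consider

$$\mathbb E\,[\chi'(bZ,\,y+Z')].$$

Here $Z,Z'>0$ are independent and have smooth densities supported near $1$ and $0$ respectively, with $\mathbb EZ=1$ and $(1-t)\mathbb EZ^2\le1$. This function satisfies (1), is increasing in $y$, is strictly increasing in $b$, and is smooth for $b>0$. It converges locally uniformly to $\chi$ as $t\to0$ and the supports shrink. ∎

### A.7 Proof of Proposition 2

Let $B_m$ be the cdf of the $m$th-highest of $n-1$ independent uniform variables. Redefine $\Phi=B_m\circ F$ and $H=B_m\circ G$, and replace $x^{n-1}$ by $B_m(x)$.

An atom of $G$ still produces lost ties with positive probability. Without atoms, the payoff from bid $b$ is still $vH(b)-M_H(b)$. Since $B_m$ has a positive density on $(0,1)$, the measures $G$ and $H$ have the same null sets, and $\Phi$ determines $F$. Appendices A.1–A.3 use nothing else about the number of units. ∎

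### A.8 Proof of Proposition 3

Fix a state. Let $\bar u(x,z)$ be a buyer's expected value when her signal quantile is $x$ and the highest rival quantile is $z$. It is continuous, strictly increasing in $x$ and increasing in $z$. Define $Q(x^{n-1})=\bar u(x,x)$.

Against a strictly increasing strategy, quantile $x$ obtains

$$\int_0^{G(b)}\bar u(x,z)\,d(z^{n-1})-M_H(b)$$

from bid $b$. For equilibrium bids $b<b'$ of quantiles $x<x'$, optimality gives

$$\int_x^{x'}\bar u(x,z)\,d(z^{n-1})\le M_H(b')-M_H(b)\le\int_x^{x'}\bar u(x',z)\,d(z^{n-1}).$$

Summing as in Step 1 of Appendix A.1 yields (2).

Conversely, under (2) the payoff from $b$ is at most

$$\int_0^{G(b)}[\bar u(x,z)-\bar u(z,z)]\,d(z^{n-1}).$$

This is maximized at $G(b)=x$, and the bid $G^{-1}(x)$ attains the maximum. So the equilibrium bid distribution is that of the private-value model whose values are the pivotal values. Theorem 1 recovers their distribution.

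Finally, with independent uniform variables $U_3,\dots,U_n$,

$$\bar u_\theta(x,x)=\mathbb E\,u\big(F_\theta^{-1}(x),F_\theta^{-1}(x),F_\theta^{-1}(xU_3),\dots,F_\theta^{-1}(xU_n)\big).$$

Under the MLRP, $\theta>\theta'$ implies $F_\theta^{-1}\ge F_{\theta'}^{-1}$, with strict inequality on an interval because $F_\theta\ne F_{\theta'}$. Since $u$ is strictly increasing in its first argument, the two states have different distributions of pivotal values. ∎
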